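\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{mythm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{crl}[prp]{Corollary}
\newtheorem{dfn}[prp]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathfrak i}
\newcommand{\E}{\mathbf e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fT}{\mathfrak T}
\newcommand{\M}{\overline{\mathfrak M}}
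\newcommand{\nd}{\mathrm d}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Mirror Symmetry for\\ Real Gromov-Witten Invariants and Higher Regulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that counts of real rational curves in Calabi-Yau complete intersections
are Abel-Jacobi invariants of explicit classes in the algebraic $K$-theory of the mirror.
Curves in a single variety correspond to an algebraic cycle.
Curves in a real $e$-parameter family correspond to Beilinson's regulator on~$K_e$.
The theorem holds for a class of complete intersections in products of projective spaces
in which the dimension, the number of K\"ahler parameters, and~$e$ are all unbounded.
For the quintic, it reduces to the theorems of Pandharipande-Solomon-Walcher and Morrison-Walcher.
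It also gives real mirror formulas for compact threefolds with several K\"ahler parameters,
and it identifies what the series in the disk mirror formula counts when some of
the degrees are even and the disk invariants vanish.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

Real mirror symmetry for the quintic threefold, predicted in~\cite{W1}, consists of two statements.
The generating function for real rational curves is given by a hypergeometric series with
half-integer exponents~\cite{PSW}, and this series is the Abel-Jacobi invariant of an algebraic
cycle on the mirror quintic~\cite{MW}.
The first statement extends to projective Calabi-Yau complete intersections of odd multi-degree;
see \cite{PZ} and~\cite{Po1}.
If one of the degrees is even, the disk invariants are zero, although the series is not.
For compact Calabi-Yau varieties with several K\"ahler parameters, there are B-model predictions
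\cite{W2,AHJ}, but to our knowledge no corresponding theorem on curve counts.

In this paper, we treat even degrees and several K\"ahler parameters together and prove both statements.
Each equation of even degree adds a trivial real line to the obstruction bundle, which is why
the usual invariants vanish.
We cancel this line against a real variable, along which the equation changes sign.
If the variable is a coordinate on another factor of the ambient space, we obtain invariants of
a part of the real locus of a variety with several K\"ahler parameters.
If it is a parameter of the equation, we obtain invariants of a family, and
the mirror cycle moves up one step in algebraic $K$-theory.

We fix $r\ge0$, integers $n_0,\ldots,n_r\ge2$, and nontrivial line bundles
$$L_k=\cO(a_{k0},\ldots,a_{kr})\longrightarrow\PP\equiv\PP^{n_0-1}\times\ldots\times\PP^{n_r-1},
\quad k=1,\ldots,l,\qquad a_{k\rho}\ge0,\quad \sum_{k=1}^la_{k\rho}=n_\rho\,.$$
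The last condition says that the complete intersections defined by $L_1,\ldots,L_l$ are Calabi-Yau.
The first factor plays a special role. Let
$$n=n_0,\quad a_k=a_{k0},\quad b=\sum_{\rho=1}^r(n_\rho-1),\quad m=n-1+b-l,\quad
p=\sum_{k=1}^l\lfloor a_k/2\rfloor,\quad L_k(v)=\sum_{\rho=0}^r a_{k\rho}v_\rho\,.$$
Thus, $m$ is the dimension of the complete intersections.
Denote by $t_1,\ldots,t_b$ the standard affine coordinates on the product of the last $r$~factors
and by $\rho(j)$ the factor to which $t_j$ belongs.
We assume that $p\ge2$ and that, for some $e\ge0$,
\begin{equation}\label{assume_e}
a_1,\ldots,a_{b+e}~\hbox{are even},\qquad a_{b+e+1},\ldots,a_l~\hbox{are odd},\qquad
a_{j\rho(j)}>0\quad\forall\,j\le b.
\end{equation}
It follows that $2p=m+1+e$.
If $r=0$, \eqref{assume_e} is just a choice of ordering, and $e$ is the number of even degrees.

With $H=(H_0,\ldots,H_r)$ and $q=(q_0,\ldots,q_r)$, define $I_0$ and $J_\rho$ by
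$$F(H,q)\equiv\sum_{d\in(\Z^{\ge0})^{r+1}}\!\!q^d\,
\frac{\prod_{k}\prod_{s=1}^{L_k(d)}(L_k(H)+s)}{\prod_{\rho}\prod_{s=1}^{d_\rho}(H_\rho+s)^{n_\rho}}
=I_0(q)\Big(1+\sum_{\rho=0}^rJ_\rho(q)H_\rho+O(H^2)\Big).$$
The \textsf{mirror map} is $Q_\rho=q_\rho\,\mathrm e^{J_\rho(q)}$.
Let $\cB\subset(\Z^{\ge0})^{r+1}$ consist of the tuples~$\beta$ with $\beta_0$ odd and
$\beta_1,\ldots,\beta_r$ even, and set
\begin{equation}\label{tau_e}
\tau(q)=\sum_{\beta\in\cB}\tau_\beta\,q^{\beta/2},\qquad
\tau_\beta=\frac{\prod_k L_k(\beta)!!}{\prod_\rho(\beta_\rho!!)^{n_\rho}}\,.
\end{equation}
Let $D_\rho=q_\rho\,\partial/\partial q_\rho$.
For a homogeneous polynomial $\mu\in\Q[H]$ of degree~$j$, there is a unique
differential operator~$\cP_\mu$ of order at most~$j$ in $D_0,\ldots,D_r$, with coefficients in $\Q[[q]]$,
such that
$$q^{-H}\cP_\mu\big(q^HF(H,q)\big)=\mu(H)+O(H^{j+1}).$$
Indeed, $q^{-H}D^\nu(q^HF)$ equals $H^\nu$ at $q=0$ for every multi-index~$\nu$.
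The coefficients of~$\cP_\mu$ converge near $q=0$.
For example, $\cP_1=I_0^{-1}$ and $\cP_{H_\rho}=Q_\rho\frac{\partial}{\partial Q_\rho}\circ I_0^{-1}$.

\subsection{Mirror formulas for real GW-invariants}

Let $f=(f_1,\ldots,f_l)$ be a real section of $L_1\oplus\ldots\oplus L_l$ that depends continuously
on $e$~parameters $t_{b+1},\ldots,t_{b+e}\in[-1,1]$, and let $\Box=(-1,1)^{b+e}$.
For each $t\in\overline\Box$, $f_k(z,t)$ is a real form of degree~$a_k$ in $z\in\R^n$.
We call $f$ \textsf{admissible} if
\begin{equation}\label{adm_e}
t_kf_k(z,t)>0\qquad\hbox{whenever}\quad k\le b+e,\quad t\in\overline\Box,\quad t_k=\pm1,\quad z\in\R^n-0.
\end{equation}
This condition is open and convex, and it is satisfied if $f_k=t_k|z|^{a_k}$ for $k\le b+e$.
It is empty if $b=e=0$.
For $r=0$ and $l=e=1$, it covers the level sets of any function $f/g$ on~$\R\PP^{n-1}$ with $g$ positive definite.

The zero set of an admissible~$f$ in $\R\PP^{n-1}\times\Box$ is compact; it is a union of components
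of the real locus of the total space of the family.
Suppose $p$ is even, $\beta\in\cB$, and $\mu\in\Q[H]$ is homogeneous of degree $p-1$.
We also view $\mu$ as a cohomology class on~$\PP$.
In Section~\ref{real_sec}, we define the virtual number $\lr\mu_\beta$ of real rational curves of degree~$\beta$
which lie in a member of the family, have their real points in this compact set, and
meet a cycle dual to~$\mu$. It does not depend on~$f$.

\begin{mythm}\label{A_thm}
If $p$ is even and $\mu\in\Q[H]$ is homogeneous of degree $p-1$, then
\begin{equation}\label{A_e}
\sum_{\beta\in\cB}\lr\mu_\beta\,Q^{\beta/2}=2^{p-1}\,\cP_\mu\tau(q).
\end{equation}
\end{mythm}

If $p=2$, the curves are virtually isolated.
Their virtual number~$N_\beta$ satisfies $\lr{H_0}_\beta=\beta_0N_\beta$, and \eqref{A_e} becomes
\begin{equation}\label{p2_e}
\sum_{\beta\in\cB}N_\beta\,Q^{\beta/2}=\frac{\tau(q)}{I_0(q)}\,.
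\end{equation}
Table~\ref{BPS_table} lists the five cases with $r=0$ and $p=2$, in terms of the numbers $E_d$ defined by
$N_d=\sum_{k|d}E_{d/k}/k^2$.
The first two rows are known. The other three count real curves in pencils of K3 surfaces
and in two-parameter families of elliptic curves.

For the threefold of bidegree $(4,2)$ in $\PP^3\times\PP^1$, \eqref{p2_e} gives
$$\big(N_{(1,0)},N_{(1,2)},N_{(1,4)}\big)=(8,32,8).$$
For the threefold cut out by $\cO(4,1)\oplus\cO(1,1)$ in $\PP^4\times\PP^1$, these numbers are $(8,8,-1)$.
In both cases, the other numbers with $\beta_0=1$ vanish.
The second threefold is a small resolution of a quintic containing a plane,
and the sum of the three numbers is the signed count~$15$ of real lines on a quintic.

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c||c|c||c|c|c}
\hline
$(a_1,\ldots,a_l)$&$m$&mirror class in&$E_1$&$E_3$&$E_5$\\
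\hline
$(5)$&3&$K_0$&15&765&544125\\
$(3,3)$&3&$K_0$&9&90&15759\\
$(4)$&2&$K_1$&8&$-40$&360\\
$(2,3)$&2&$K_1$&6&$-12$&30\\
$(2,2)$&1&$K_2$&4&$-4$&4\\
\hline
\end{tabular}
\caption{Low-degree real BPS numbers for $r=0$ and $p=2$}
\label{BPS_table}
\end{table}

The $r=e=0$ case of~\eqref{A_e} is due to \cite{PSW} for the quintic; see \cite[Section~1.2]{PZ} for the other
threefolds. In higher dimensions, it was conjectured in~\cite{JS} and proved in~\cite{Po1}
for invariants defined as graph sums.
For $r=0$, $l=e=1$, and $\beta=1$, the nonvanishing of~\eqref{A_e} recovers the known fact
that a form of even degree is rotation-invariant on some plane; see~\cite{BIT}.

\subsection{Mirror formulas for regulators}
\label{Bintro_subs}

Suppose now that $a_k>0$ for every~$k$; this is automatic if $r=0$.
By~\eqref{assume_e}, $n_\rho-1$ of the $n_\rho$ units in the sum $\sum_ka_{k\rho}$, with $\rho\ge1$, are accounted for
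by the indices $j\le b$ with $\rho(j)=\rho$, one for each.
Let $k(\rho)$ be the index that accounts for the remaining unit.
For $w\in(\C^*)^b$, set
$$w^*_\rho=q_\rho\Big/\prod_{\rho(j)=\rho}w_j\,,\qquad
h_k(w)=1-w_k-\sum_{k(\rho)=k}w_\rho^*\,,\qquad\hbox{with}\quad w_k\equiv0~~\hbox{if}~k>b.$$
The Batyrev-Borisov mirror family, in the form given in~\cite{BvS}, consists of the varieties
\begin{equation}\label{mirror_e}
Y_q^\circ=\Big\{(x,w)\in(\C^*)^n\times(\C^*)^b:~\sum_{i=1}^{a_k}x_{ki}=h_k(w)~~\forall\,k,\quad
\varpi\equiv\prod_{k,i}x_{ki}=q_0\Big\}.
\end{equation}
We denote by $Y_q$ the smooth projective compactification of $Y_q^\circ$ described in Section~\ref{cycle_subs}.
It carries the standard holomorphic $m$-form~$\Omega_q$, normalized to have $I_0(q)$ as a period up to sign.

All higher Chow groups \cite{Bl} below have rational coefficients; thus,
$\CH^p(Y_q,e)$ is the weight~$p$ summand of $K_e(Y_q)\otimes\Q$.
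Since $2p-e-1=m$, a homologically trivial element $\xi$ of this group has an Abel-Jacobi invariant
$$\AJ(\xi)\in H^m(Y_q;\C)\big/\big(F^pH^m(Y_q;\C)+(2\pi\I)^pH^m(Y_q;\Q)\big).$$
This is the invariant of Griffiths if $e=0$ and Beilinson's regulator in Deligne cohomology if $e>0$;
see~\cite{KLM}.
Its pairing with a class in $F^{m-p+1}H^m$ is defined modulo $(2\pi\I)^p$ times the periods of this class
over rational cycles. We write $\cong$ for equality modulo these periods.

\begin{mythm}\label{B_thm}
Let $a_k>0$ for all~$k$, with $p$ of either parity.
For all small~$q$ outside a proper algebraic subset and each choice of~$q_0^{1/2}$,
the class $\xi_q\in\CH^p(Y_q,e)$ of Definition~\ref{xi_dfn} is homologically trivial and
$$\int_{Y_q}\AJ(\xi_q)\wedge\Omega_q\cong(4\I)^p\,\tau(q).$$
\end{mythm}

The operator $\cP_\mu$ acts on $\Omega_q$ through the Gauss-Manin connection, and
$\cP_\mu\Omega_q$ is the class that closed mirror symmetry associates with~$\mu$.
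The next theorem is our main result.

\begin{mythm}\label{main_thm}
If $p$ is even, $a_k>0$ for all~$k$, and $\mu\in\Q[H]$ is homogeneous of degree $p-1$, then
$$\int_{Y_q}\AJ(\xi_q)\wedge\cP_\mu\Omega_q\cong 2\,(2\I)^p\sum_{\beta\in\cB}\lr\mu_\beta\,Q^{\beta/2}$$
for all small $q$ outside a proper algebraic subset.
\end{mythm}

For very general small~$q$, the class $\xi_q$ is not algebraically trivial if $e=0$ and is indecomposable if $e>0$.
If $r=0$, it is unique up to scale among the classes that are defined over all $q_0^{1/2}\in\C^*$
and change sign with~$q_0^{1/2}$. Both statements are proved in Section~\ref{app_sec}.

For the quintic, $\xi_q$ restricts on $Y_q^\circ$ to $\pm4$ times the difference of the two curves in~\cite{MW}.
Cycles on other threefolds appear in \cite{KW} and~\cite{W2}, and chain integrals
for hypersurfaces of odd degree are studied in~\cite{JS}.
Golyshev and Kerr~\cite{GK} found that the natural normal function on the double cover
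of a hypergeometric family of threefolds can be of type $K_0$, $K_2$, or~$K_4$,
and constructed higher cycles in two such families.
The one-parameter case of Theorem~\ref{B_thm} is close to their work.

Doran and Kerr relate the regulators of toric Milnor symbols to closed GW-invariants of
local Calabi-Yau threefolds.
In \cite[Problem~2.3]{DK}, they ask for a mirror of the regulator
on the compact Calabi-Yau variety itself.
Theorem~\ref{main_thm} gives an enumerative answer for the classes~$\xi_q$.
We do not construct classes in the $K$-theory of a Fukaya category, as their formulation asks.
We also do not compare Definition~\ref{inv_dfn} with definitions that use perturbed Cauchy-Riemann equations;
for the quintic, this is \cite[Theorem~3]{PSW}.

\begin{rmk}\label{odd_rmk}
The parity of~$p$ is needed only to define the invariants intrinsically and to obtain the graph sum~\eqref{loc_e}.
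If $p$ is odd, one can take the right-hand side of~\eqref{loc_e} as the definition of~$\lr\mu_\beta$,
in the manner of \cite{PZ} and~\cite{Po1}.
Our proofs then show that these numbers are weight-independent and satisfy Theorems~\ref{A_thm} and~\ref{main_thm}.
This applies to the threefolds of multi-degrees $(2,4)$ and $(2,2,3)$, which correspond to~$K_2$.
The threefold of multi-degree $(2,2,2,2)$ has $p=4$ and corresponds to~$K_4$.
\end{rmk}

\subsection{Outline of the paper}

In Section~\ref{real_sec}, we define the invariants by means of a compactly supported Euler class
and orient the moduli problem.
Section~\ref{equiv_sec} contains the input from closed mirror symmetry.
Theorem~\ref{A_thm} is proved in Section~\ref{Apf_sec}.
The convexity of~\eqref{adm_e} lets us replace $f$ by a torus-invariant section,
after which we localize as in~\cite{PSW} and sum by residues as in \cite[Section~6.2]{PZ}.

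Theorems~\ref{B_thm} and~\ref{main_thm} are proved in Section~\ref{B_sec}.
The substitution $x_{ki}=y_{ki}^2$ turns the linear equations in~\eqref{mirror_e} into quadrics,
and $\xi_q$ is built from isotropic subspaces of these quadrics.
Its regulator is an integral over a noncompact cycle in the total space of the mirror family,
which we evaluate directly.
Section~\ref{app_sec} gives the two properties of~$\xi_q$ mentioned above.

\section{Real GW-Invariants of Admissible Families}
\label{real_sec}

\subsection{Description and definition}

Let $\beta\in\cB$.
Since $\PP$ is convex, $\M_{0,0}(\PP,\beta)$ is a smooth proper Deligne-Mumford stack over~$\R$.
Its real points form a compact orbifold.
They are the stable maps $u\colon C\to\PP$ together with an anti-holomorphic involution~$\sigma$ of~$C$
which $u$ intertwines with the standard conjugation.
Since $\beta_0$ is odd, some $\sigma$-invariant component of~$C$ has odd degree in~$\PP^{n-1}$.
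Thus, the fixed locus~$C^\sigma$ is nonempty. It is connected, because $C$ has genus~0.

Let $\cM_\beta$ be the orbifold of tuples $(u,t_{b+1},\ldots,t_{b+e})$, where $u$ is such a real map,
$|t_k|<1$, and
$$u(C^\sigma)\subset\R\PP^{n-1}\times(-1,1)^b.$$
The last condition is open.
It implies that every $\sigma$-invariant component of~$C$ has even degree in each of the last $r$~factors.
Let $\cV\to\cM_\beta$ be the real vector bundle with fibers $\bigoplus_kH^0(C;u^*L_k)^\sigma$. Then
$$\dim\cM_\beta-\mathrm{rk}\,\cV=m-3+e=2p-4.$$
An admissible~$f$ determines a section~$s_f$ of~$\cV$.

\begin{lmm}\label{compact_lmm}
The zero set of $s_f$ is compact. So is the total zero set for a path of admissible sections.
\end{lmm}

\begin{proof}
A sequence of zeros subconverges to a real stable map~$u$ and a parameter in $[-1,1]^e$,
with $f\circ u=0$.
Some point of~$C^\sigma$ is mapped to $\R\PP^{n-1}\times[-1,1]^b$.
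By~\eqref{adm_e}, $f$ has no zeros in $\R\PP^{n-1}\times\partial\Box$.
Thus, the parameter lies in $(-1,1)^e$, and the connected set $u(C^\sigma)$ lies in $\R\PP^{n-1}\times(-1,1)^b$.
\end{proof}

The pull-back of the Thom class of~$\cV$ by~$s_f$ is therefore a compactly supported class $\E_c(\cV)$ on~$\cM_\beta$,
with coefficients twisted by the orientation sheaf of~$\cV$.
Since \eqref{adm_e} is convex, $\E_c(\cV)$ does not depend on~$f$.
For $\mu\in H^{2j}(\PP)$, let $\cH_\mu\in H^{2j-2}(\M_{0,0}(\PP,\beta))$ be the push-forward
of $\ev_1^*\mu$ from $\M_{0,1}(\PP,\beta)$.
We use the same symbol for its pull-backs to other moduli spaces.

\begin{dfn}\label{inv_dfn}
For $p$ even and $\mu\in H^{2p-2}(\PP)$, the real GW-invariant of degree $\beta$ is
$$\lr\mu_\beta=\int_{\cM_\beta}\E_c(\cV)\,\cH_\mu\in\Q,$$
with respect to the orientation of $\det T\cM_\beta\otimes\det\cV$ provided by Proposition~\ref{orient_prp}.
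\end{dfn}

\subsection{Orientations}
\label{orient_subs}

Let $\lambda(C)$ be the determinant of the virtual space of real infinitesimal deformations of~$C$
minus its real infinitesimal automorphisms.
The Euler sequence of~$\PP$ gives, up to positive multiples,
\begin{equation}\label{det_e}
\det T\cM_\beta\otimes\det\cV=\lambda(C)\otimes\bigotimes_N\det H^0(C;u^*N)^\sigma.
\end{equation}
Here $N$ runs over an ordered list consisting of $r+1$ copies of~$\cO$, $n_\rho$ copies of the hyperplane bundle
of the $\rho$-th factor for each~$\rho$, and $L_1,\ldots,L_l$.
We call $N$ even or odd according to the parity of its degree~$a$ on~$\PP^{n-1}$.
If $N$ is even, its real part is trivialized over $\R\PP^{n-1}\times\R^b$ by~$|z|^a$.
We orient the factors in~\eqref{det_e} by evaluating sections at non-real points,
a standard device in real GW-theory; see for example~\cite{GZ}.

Suppose first that $C$ has no real nodes.
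It then has a unique $\sigma$-invariant component~$C_0$, and $C-C^\sigma$ consists of two conjugate halves.
Choose one of them,~$C^+$.
A \textsf{half-divisor} for~$N$ is an effective divisor~$\Delta$ supported at smooth points of~$C^+$,
of degree $\lceil\frac12\deg u^*N|_{C_0}\rceil$ on~$C_0$ and of degree $\deg u^*N|_{C'}$
on every other component $C'\subset C^+$.
The bundle $u^*N(-\Delta-\sigma\Delta)$ has degree~0 on all components, except that its degree on~$C_0$
is~$-1$ if $N$ is odd. Thus, the evaluation
\begin{equation}\label{eval_e}
H^0(C;u^*N)^\sigma\longrightarrow H^0(\Delta;u^*N|_\Delta)
\end{equation}
is an isomorphism if $N$ is odd.
If $N$ is even, it is onto, and its kernel is spanned by a section which is positive on~$C^\sigma$.
In both cases, the complex orientation of the target orients the source.
The half-divisors form a connected space and extend to nearby maps.
Thus, this orientation is independent of~$\Delta$ and is continuous in $(u,C^+)$.

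The real deformations and automorphisms of~$C$ together with its contraction to a fixed curve~$C_0$
are the complex deformations and automorphisms of~$C^+$ together with its contraction to a fixed disk.
They are thus canonically oriented.
The Lie algebra $\mathfrak{sl}_2(\R)$ of real vector fields on~$C_0$ is oriented by its Cartan 3-form.
These two orientations together orient~$\lambda(C)$.

\begin{prp}\label{orient_prp}
If $p$ is even, the resulting orientation of~\eqref{det_e} does not depend on the choice of~$C^+$
and extends over~$\cM_\beta$.
\end{prp}

\begin{proof}
It is enough to check the first claim for $C$ smooth.
The orientation of $\lambda(C)$ then does not involve~$C^+$.
Replacing $\Delta$ by $\sigma\Delta$ in~\eqref{eval_e} multiplies the orientation by $(-1)^{\deg\Delta}$.
Modulo~2, the sum of the degrees of the half-divisors is
$$\sum_\rho n_\rho\lceil\beta_\rho/2\rceil-\sum_k\lceil L_k(\beta)/2\rceil
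=\frac{n-\#\{k:a_k~\hbox{odd}\}}{2}=p.$$

For the second claim, we can ignore strata of codimension at least~2.
So let $C=C_1\cup C_2$ consist of two real components joined at a real node, labeled so that
the degree~$\beta'$ of~$C_2$ is divisible by~2. Choose halves $C_1^+$ and~$C_2^+$.
The smoothings on one side of this stratum have a half close to $C_1^+\cup C_2^+$,
and those on the other side have a half close to $C_1^+\cup\sigma C_2^+$.
For each~$N$, choose $\Delta_i\subset C_i^+$ of degree $\lceil\frac12\deg u^*N|_{C_i}\rceil$.
The statements after~\eqref{eval_e} hold for $\Delta_1+\Delta_2$ and for $\Delta_1+\sigma\Delta_2$.
Each of these divisors thus orients $H^0(u^*N)^\sigma$ on a full neighborhood of~$u$, and extends
the orientation given on one of the two sides.
The two extensions differ by $(-1)^{\deg\Delta_2}$.
The sum of $\deg\Delta_2$ over all~$N$ is $\sum_\rho n_\rho\beta'_\rho$, which is even.

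It remains to consider $\lambda(C)$.
The stack of genus~0 curves with at most one node is the quotient of the space of plane conics
of rank at least~2 by~$\mathrm{PGL}_3$.
Since $\R\PP^5$ is orientable and $\mathrm{PGL}_3(\R)$ is connected, $\lambda$ is orientable
over the real points of this stack.
The smooth conics with real points form one orbit, so the orientation of~$\lambda$ over them extends.
\end{proof}

The ordering in~\eqref{det_e} and the other conventions affect this orientation by a sign that does not depend
on~$\beta$. We fix this sign in Section~\ref{loc_subs}.

\section{Equivariant Setting}
\label{equiv_sec}

Replacing $\PP^{n-1}$ by $\PP^n$ and adding the bundle $L_{l+1}=\cO(1,0,\ldots,0)$ has no effect
on $F$, $\tau$, and~$p$.
It has no effect on the invariants either.
Indeed, the old moduli space is the transverse zero set of the section of the new summand of~$\cV$
given by the new coordinate, and this summand has even rank and occurs twice in~\eqref{det_e}.
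We thus assume that $n$ is even in this section and the next.

Let $\T\subset\mathrm{SO}(n)$ be a maximal torus, acting on the first factor of~$\PP$.
Denote by $P_1,\ldots,P_n$ the $\T$-fixed points of $\PP^{n-1}$; we also view them as points of~$\PP$
with $t_1=\ldots=t_b=0$.
Let $x=(x_0,\ldots,x_r)$ be the equivariant hyperplane classes and $\alpha_i=x_0|_{P_i}$.
The conjugation takes $P_i$ to another fixed point~$P_{\bar i}$, with $\alpha_{\bar i}=-\alpha_i$.
There are no other linear relations among the weights, and $x_\rho|_{P_i}=0$ for $\rho\ge1$.
The only real $\T$-invariant irreducible curves in $\PP^{n-1}$ are the lines~$P_iP_{\bar i}$;
see \cite[Lemma~3.1]{PZ}.

Let $\cV'$ be the complex bundle on a space of pointed genus~0 stable maps to~$\PP$ whose fiber consists of the sections of
$\bigoplus_ku^*L_k$ vanishing at the first marked point.
We write $\E$ for the equivariant Euler class. For $\phi\in H^*_\T(\PP)$, define
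$$\cZ_\phi=\phi+\sum_{d\neq0}Q^d\,\ev_{1*}\Big[\frac{\E(\cV')\,\ev_2^*\phi}{\hbar-\psi_1}\Big],
\qquad\ev_1,\ev_2\colon\M_{0,2}(\PP,d)\longrightarrow\PP.$$
We extend this definition linearly over $\hbar$ and~$Q$. Let
$$\cY=\sum_dq^d\,\frac{\prod_k\prod_{s=1}^{L_k(d)}(L_k(x)+s\hbar)}
{\prod_{j=1}^n\prod_{s=1}^{d_0}(x_0-\alpha_j+s\hbar)\cdot\prod_{\rho\ge1}\prod_{s=1}^{d_\rho}(x_\rho+s\hbar)^{n_\rho}}\,.$$
Since $\sum\alpha_j=0$, Givental's equivariant mirror theorem and the quantum differential equation~\cite{Gi} read
\begin{equation}\label{Giv_e}
Q^{x/\hbar}\cZ_1=\frac{q^{x/\hbar}\cY}{I_0(q)}\,,\qquad
\hbar\,Q_\rho\frac{\partial}{\partial Q_\rho}\big(Q^{x/\hbar}\cZ_\phi\big)=Q^{x/\hbar}\cZ_{x_\rho*\phi}
\quad\forall\,\phi\in H^*_\T(\PP),
\end{equation}
where $*$ is the quantum product twisted by $\E(\cV')$.\footnote{In~\cite{Gi}, the torus is larger and also scales
the fibers of the bundles~$L_k$. The Euler class of $\bigoplus L_k$, which multiplies both sides of the mirror
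theorem there, can thus be canceled before specializing the weights.}
The next lemma is a weak form of \cite[Theorem~6]{PZ} and of its toric version in~\cite{Po2}.

\begin{lmm}\label{op_lmm}
Let $\mu\in\Q[H]$ be homogeneous of degree~$j$.
There are differential operators $\cP^{(0)}=\cP_\mu$ and $\cP^{(1)},\ldots,\cP^{(j)}$ in $D_0,\ldots,D_r$,
with coefficients in $\Q[\alpha][[q]]$, such that
$$Q^{x/\hbar}\cZ_{\mu(x)}=\sum_{c=0}^j\hbar^{j-c}\,\cP^{(c)}\big(q^{x/\hbar}\cY\big).$$
\end{lmm}

\begin{proof}
View $\cY$ as a power series in $q$ and in the free variables $H=x/\hbar$ and $\alpha/\hbar$.
The series $(\alpha/\hbar)^\kappa q^{-H}D^\nu(q^H\cY)$ with $|\kappa|+|\nu|\le j$ reduce to
the monomials $(\alpha/\hbar)^\kappa H^\nu$ at $q=0$.
Thus, they form a basis over $\Q[[q]]$ modulo the terms of degree greater than~$j$ in these variables.
Express $\mu(H)$ in this basis and multiply by~$\hbar^j$.
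This gives an operator $\cP=\sum_c\hbar^{j-c}\cP^{(c)}$, with $\cP^{(c)}$ of degree~$c$ in~$\alpha$
and of order at most $j-c$, such that
$$Q^{-x/\hbar}\,\cP\big(q^{x/\hbar}\cY\big)=\mu(x)+O(\hbar^{-1}).$$
Setting $\alpha=0$ shows that $\cP^{(0)}=\cP_\mu$.
Since $\cP$ is a polynomial in $\hbar$ and the operators~$\hbar D_\rho$, \eqref{Giv_e} implies that the left-hand side
equals $\cZ_\phi$ for some $\phi\in H_\T^*(\PP)[\hbar][[Q]]$.
The map sending $\phi$ to the part of $\cZ_\phi$ of nonnegative degree in~$\hbar$ is the identity modulo~$Q$,
and so is injective. Thus, $\phi=\mu(x)$.
\end{proof}

For $\gamma\in\Z^+$ odd, we denote by $|_{i,\gamma}$ the restriction to~$P_i$ followed by the substitution
$\hbar=2\alpha_i/\gamma$.
The coefficients of $\cY|_{P_i}$ and $\cZ_\phi|_{P_i}$ are rational functions of~$\hbar$ with poles only at~0
and at the points $(\alpha_j-\alpha_i)/s$ with $s\in\Z^+$. So the substitution is defined for them.
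It takes $Q^{x/\hbar}$ to~$Q_0^{\gamma/2}$.

\section{Proof of Theorem~\ref{A_thm}}
\label{Apf_sec}

\subsection{Localization}
\label{loc_subs}

For $1\le i\le n$ and $\gamma$ odd, let
\begin{equation}\label{edge_e}
\cE_{i,\gamma}=\frac{\zeta^{\frac{n(\gamma+1)}2-p}\prod_k(a_k\gamma)!!}
{\gamma\prod'(s\zeta-\alpha_j)}\bigg|_{\zeta=\alpha_i/\gamma},
\end{equation}
where $\prod'$ is over all $j\le n$ and odd $s\in[1,\gamma]$ with $(j,s)\neq(i,\gamma)$.

\begin{prp}\label{loc_prp}
If $p$ is even and $\mu\in\Q[H]$ is homogeneous of degree $p-1$, then
\begin{equation}\label{loc_e}
\sum_{\beta\in\cB}\lr\mu_\beta\,Q^{\beta/2}
=\sum_{i=1}^n\sum_{\gamma~\mathrm{odd}}Q_0^{\gamma/2}\,\cE_{i,\gamma}\,\cZ_{\mu(x)}\big|_{i,\gamma}\,.
\end{equation}
\end{prp}

\begin{proof}
Take $f_k=t_k|z|^{a_k}$ for $k\le b+e$ and $f_k=0$ otherwise.
The section~$s_f$ is then $\T$-equivariant, and so $\E_c(\cV)$ lifts to a compactly supported equivariant class.
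The localization formula thus applies on~$\cM_\beta$.

\smallskip\noindent{\it Fixed loci.}
Let $u$ be $\T$-fixed and $C_0$ be a real component of odd degree~$\gamma$ in~$\PP^{n-1}$.
It covers a line $P_iP_{\bar i}$, with ramification only over the two fixed points.
Let $0\in C_0$ be the preimage of~$P_i$.
A cover of~$\T$ rotates~$C_0$, so the map from $C_0$ to the last $r$ factors is constant.
All nodes of~$C_0$ lie in $\{0,\sigma(0)\}$.
Thus, $u$ consists of $u_0=u|_{C_0}$, a $\T$-fixed one-pointed stable map $C'\to\PP$ of some degree~$d$ attached at~0,
and the conjugate of the latter. The curve $C'$ is empty if $d=0$, and $\beta=(\gamma,0,\ldots,0)+2d$.

For $d\neq0$, let $\fT=\ev_1^{-1}(P_i)\subset\M_{0,1}(\PP,d)$; this is a compact complex orbifold.
By using the translations of~$\R^b$, we identify the fixed loci with the products $\Box\times F'$,
where $F'$ is a component of~$\fT^\T$, or a point if $d=0$.
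The cover~$u_0$ contributes an additional automorphism group of order~$\gamma$.
Each fixed locus is obtained twice, once from~$i$ and once from~$\bar i$.
We orient using the half~$C^+$ containing~0.

\smallskip\noindent{\it The central component.}
Let $\zeta=\alpha_i/\gamma$. The weight of $T_0C_0$ is $\hbar=2\zeta$.
For the map~$u_0$, we can use half-divisors supported at~0.
The target of~\eqref{eval_e} for $N=L_k$ then has the weights $s\zeta$ with $0<s\le a_k\gamma$ and $s\equiv a_k$ mod~2.
If $a_k$ is even, the kernel is spanned by the invariant section~$|z|^{a_k}$.
Thus, the fixed part of $\cV_{u_0}$ is~$\R^{b+e}$, and the Euler class of its moving part is the numerator
in~\eqref{edge_e}.

The $n$ copies of the hyperplane bundle of $\PP^{n-1}$ contribute complex lines of weights $s\zeta-\alpha_j$
to the tangent space, with $j\le n$ and $s\in[1,\gamma]$ odd.
The line with $(j,s)=(i,\gamma)$ has weight~0 and records the value at~0 of the only homogeneous coordinate
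which does not vanish there.
It is canceled by the real scalings and the rotations of~$C_0$. Infinitesimally, these multiply this value by~1
and, up to a fixed sign, by~$\I\gamma/2$.
The remaining part of $\mathfrak{sl}_2(\R)$ is $T_0C_0$.
Thus, the fixed part of the tangent space is~$T\Box$, and the Euler class of its moving part is
$\hbar^{-1}\prod'(s\zeta-\alpha_j)$.
These identifications respect the orientation up to a sign which is independent of $i$ and~$\gamma$.
We choose the overall sign in Section~\ref{orient_subs} so that this sign is~$+$.

On each fixed locus, the projection of $s_f$ to the fixed part~$\R^{b+e}$ of~$\cV_{u_0}$ is the inclusion of~$\Box$.
The integration over~$\Box$ thus cancels this part of~$\cV$ and sets $t=0$.
In all, the central component contributes the factor~$\hbar\,\cE_{i,\gamma}$.

\smallskip\noindent{\it The other components.}
Let $d\neq0$. For every $N$ in~\eqref{det_e}, there is an exact sequence
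$$0\longrightarrow H^0\big(C';u^*N(-0)\big)\longrightarrow H^0(C;u^*N)^\sigma
\longrightarrow H^0(C_0;u^*N)^\sigma\longrightarrow0.$$
The evaluation at the part of a half-divisor lying on~$C'$ is a complex isomorphism on the first term.
Thus, this sequence respects the orientations, with the complex orientation on the first term.
The corresponding statement for $\lambda(C)$ holds by its definition.
Therefore, as oriented virtual bundles,
$$\cV=\cV_{u_0}+\cV',\qquad
T\cM_\beta=T_{u_0}\cM_{(\gamma,0,\ldots,0)}+T\fT+T_0C_0+T_0C_0\otimes T_0C'.$$

The conjugation reverses the orientations of curves and sends $x$ to~$-x$.
Since $\mu$ has odd degree, the two halves of~$C$ contribute equally to~$\cH_\mu$.
Thus, $\cH_\mu$ restricts to $2(\mu(x)|_{P_i}/\hbar+\cH_\mu')$, where $\cH_\mu'$ is the corresponding class on~$\fT$;
the last term is absent if $d=0$.
The factor of~2 cancels the double counting of the fixed loci.
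Summing over~$F'$ by the localization formula on~$\fT$, we find that the pair $(i,\gamma)$ contributes
$$Q_0^{\gamma/2}\,\cE_{i,\gamma}\bigg(\mu(x)+\sum_{d\neq0}Q^d\!\int_{\fT}
\frac{\E(\cV')}{\hbar-\psi_1}\Big(\frac{\ev_1^*\mu(x)}{\hbar}+\cH'_\mu\Big)\bigg)\bigg|_{i,\gamma}.$$
By the comparison formula for~$\psi_1$, the integrand is the push-forward of
$\E(\cV')\ev_2^*\mu(x)/(\hbar-\psi_1)$ under the map forgetting the second marked point.
The expression in the large parentheses is thus~$\cZ_{\mu(x)}$.
\end{proof}

\subsection{Summing over the fixed loci}

\begin{lmm}\label{res_lmm}
If $0\le c\le p-1$, then
$$\sum_{i=1}^n\sum_{\gamma~\mathrm{odd}}\cE_{i,\gamma}\,\big(\hbar^{p-1-c}q^{x/\hbar}\cY\big)\big|_{i,\gamma}
=\begin{cases}2^{p-1}\tau(q),&\hbox{if}~c=0;\\ 0,&\hbox{if}~c>0.\end{cases}$$
\end{lmm}

\begin{proof}
Let $\beta=(\gamma,0,\ldots,0)+2d$ and $\zeta=\alpha_i/\gamma$.
By the Calabi-Yau condition, the coefficient of~$q^d$ in $\cY|_{i,\gamma}$ is
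$$\frac{\zeta^{nd_0}\prod_kL_k(\beta)!!\big/(a_k\gamma)!!}
{\prod_{\rho\ge1}(\beta_\rho!!)^{n_\rho}\cdot\prod_{j=1}^n\prod_{\gamma<s\le\beta_0,\;s~\mathrm{odd}}(s\zeta-\alpha_j)}\,.$$
Thus, the coefficient of $q^{\beta/2}$ on the left-hand side in the lemma is
$$2^{p-1-c}\,\frac{\prod_kL_k(\beta)!!}{\prod_{\rho\ge1}(\beta_\rho!!)^{n_\rho}}
\sum_{i=1}^n\sum_{\substack{1\le\gamma\le\beta_0\\ \gamma~\mathrm{odd}}}\Res_{\zeta=\alpha_i/\gamma}
\frac{\zeta^{\frac{n(\beta_0+1)}2-1-c}\,\nd\zeta}{\prod_{j=1}^n\prod_{1\le s\le\beta_0,\;s~\mathrm{odd}}(s\zeta-\alpha_j)}\,.$$
Since $c<p\le n/2$, the form is regular at $\zeta=0$, and the sum runs over all of its finite poles.
Its denominator has degree $n(\beta_0+1)/2$ and leading coefficient $(\beta_0!!)^n$.
The sum of the residues is thus $(\beta_0!!)^{-n}$ if $c=0$ and zero if $c>0$.
\end{proof}

We now substitute the $j=p-1$ case of Lemma~\ref{op_lmm} into~\eqref{loc_e}.
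The operators $\cP^{(c)}$ do not depend on $(i,\gamma)$ and can be taken outside of the sum.
By Lemma~\ref{res_lmm}, the result is $2^{p-1}\cP_\mu\tau$.
This proves Theorem~\ref{A_thm}.

\section{Higher Cycles on the Mirror Family}
\label{B_sec}

From now on, $a_k>0$ for every~$k$, and the parities of $n$ and~$p$ are arbitrary.
Until Section~\ref{mainpf_subs}, we fix a small generic $q'=(q_1,\ldots,q_r)$ and let only $q_0$ vary.

\subsection{Description and definition}
\label{cycle_subs}

Let $G_k=h_k(w)-\sum_ix_{ki}$ and
$$U=\{G_1=\ldots=G_l=0\}\subset(\C^*)^{n+b},\qquad
\omega=\Res_U\frac{\bigwedge_{k,i}\nd\log x_{ki}\wedge\bigwedge_j\nd\log w_j}{G_1\cdots G_l}\,.$$
The variety $U$ has dimension $m+1$.
Choose a smooth projective toric compactification of $(\C^*)^{n+b}$ whose fan refines the normal fans of the
Newton polytopes of $G_1,\ldots,G_l$ and on which $\varpi$ extends to a morphism to~$\PP^1$.
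By rescaling the variables and the equations, a system with the same monomials and arbitrary nonzero coefficients
can be brought to our form for some~$q'$.
By~\cite{Kh}, the closure~$\overline U$ of~$U$ is thus smooth and transverse to all orbits for generic~$q'$.
Its intersection with the orbit of a cone is defined by the initial forms of $G_1,\ldots,G_l$, that is,
by the monomials on which an interior vector of the cone is minimal. Set
$$Y_q=\overline U\cap\varpi^{-1}(q_0),\qquad \Omega_q=(2\pi\I)^{-m}\,\frac{\omega}{\nd\log\varpi}\Big|_{Y_q}.$$
The variety $Y_q$ is smooth for all but finitely many~$q_0$.

\begin{lmm}\label{bdry_lmm}
Every stratum of $\overline U-U$ lying over $\C^*\subset\PP^1$ is a product with~$\C^*$, with $\varpi$ as the projection.
The form $\omega$ has at most simple poles along $\overline U-U$ and is holomorphic over~$\C^*$.
\end{lmm}

\begin{proof}
Let $v\neq0$ be an interior vector of the cone of such a stratum, viewed as a valuation on monomials.
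Then $v(\varpi)=0$.
If $v(x_{ki})\neq0$ for some $(k,i)$, then $v$ is positive on one of these variables and negative on another.
The former does not occur in the initial forms, because every $G_k$ has a constant term.
Otherwise, $v(w_j)\neq0$ for some~$j$, and $v$ is negative on one of the monomials $w_{j'}$ or~$w_\rho^*$.
If this monomial occurs in~$h_k$, then $x_{k1}$ does not occur in the initial forms.
In both cases, scaling the missing variable is a $\C^*$-action on the stratum for which $\varpi$ has weight~1.
This gives the first claim.

The order of $\omega$ along the divisor with primitive vector~$v$ is $-1-\sum_k\min v(G_k)$,
where the minimum is over the monomials of~$G_k$.
Each minimum is at most~0. We have just seen that one of them is negative if $v(\varpi)=0$.
\end{proof}

Let $W$ be the \'etale double cover of $\overline U\cap\varpi^{-1}(\C^*)$ obtained by adjoining $\varsigma=\sqrt\varpi$.
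Denote its deck transformation by~$\iota$ and the preimage of~$U$ by~$W^\circ$.
The function $\varsigma\colon W\to\C^*$ is proper, and its fiber over $q_0^{1/2}$ is~$Y_q$.
A superscript~$-$ will denote the $(-1)$-eigenspace of~$\iota$.

\begin{crl}\label{extend_crl}
The restrictions $\CH^j(W,i)^-\to\CH^j(W^\circ,i)^-$ and $H^j(W;\Q)^-\to H^j(W^\circ;\Q)^-$ are isomorphisms.
\end{crl}

\begin{proof}
By Lemma~\ref{bdry_lmm}, $W-W^\circ$ is stratified by products $\C^*\times S$ with $S$ smooth,
on which $\iota$ acts by $\varsigma\mapsto-\varsigma$.
This action is trivial on Borel-Moore homology.
It is trivial on the rational higher Chow groups as well, since these are generated over those of~$S$
by~1 and the symbol~$\{\varsigma\}$, and $\{-1\}$ is torsion.
The claims follow from the localization sequences.
\end{proof}

For $y\in\C^a$, we write $y\cdot y=\sum y_i^2$. Let
$$\cQ=\Big\{(y_1,\ldots,y_l,w)\in\prod_k\C^{a_k}\times(\C^*)^b:~y_k\cdot y_k=h_k(w)~~\forall\,k\Big\}$$
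and let $\cQ^\circ\subset\cQ$ be the subset where all coordinates $y_{ki}$ are nonzero.
The formulas $x_{ki}=y_{ki}^2$ and $\varsigma=\prod y_{ki}$ define a finite \'etale map
$\kappa\colon\cQ^\circ\to W^\circ$.

We next parametrize a closed subset of~$\cQ$ by a product.
On the set $\{|w_j|\ge1/4~\forall j\}$, the functions $w_\rho^*$ and their derivatives are uniformly $O(|q'|)$.
By the contraction principle, the equations $1-h_j(w)=v_j$, $j\le b$, thus have a unique solution $w(v)=v+O(|q'|)$
whenever all $|v_j|\ge1/2$. It is a holomorphic algebraic function of~$v$.
Furthermore, $h_k(w(v))=1+O(|q'|)$ for $k>b$. Let
$$R_k=\begin{cases}\{y\in\C^{a_k}:|1-y\cdot y|\ge1/2\},&\hbox{if}~k\le b;\\
\{y\in\C^{a_k}:y\cdot y=1\},&\hbox{if}~k>b.\end{cases}$$
With $w=w(1-y_1\cdot y_1,\ldots,1-y_b\cdot y_b)$ and with principal square roots,
$$\Phi\colon R_1\times\ldots\times R_l\longrightarrow\cQ,\qquad
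\Phi(y)=\Big(y_1,\ldots,y_b,\sqrt{h_{b+1}(w)}\,y_{b+1},\ldots,\sqrt{h_l(w)}\,y_l,\,w\Big),$$
is a proper embedding.

On $\C^{a_k}$, let $c=\lfloor a_k/2\rfloor$ and $u_j=y_{2j-1}+\I y_{2j}$ for $j\le c$.
Define $Z_k\subset R_k$ by the equations
$$\begin{aligned}
&u_1=\ldots=u_c=0&&\hbox{if}~k\le b,\\
&u_1=\ldots=u_{c-1}=0&&\hbox{if}~b<k\le b+e,\\
&u_1=\ldots=u_c=0,~~y_{a_k}=1\quad&&\hbox{if}~k>b+e.
\end{aligned}$$
Each $Z_k$ is smooth of dimension~$c$.
In the middle case, $y_{2c-1}^2+y_{2c}^2=1$ on~$Z_k$, and so $g_k\equiv u_c$ is a unit.
The map $\Phi$ takes $\prod Z_k$ into the fiber over the point $w^\circ=w(1,\ldots,1)$, and is linear there.
Its image is thus a smooth closed subvariety $Z\subset\cQ$ of dimension~$p$ and codimension $p-e$.
The push-forward of the symbol $\{g_{b+1},\ldots,g_{b+e}\}$ from $Z\cap\cQ^\circ$ is a class
$\mathfrak z\in\CH^p(\cQ^\circ,e)$.

\begin{dfn}\label{xi_dfn}
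Let $\xi\in\CH^p(W,e)^-$ be the unique class restricting to $\pm(1-\iota_*)\kappa_*\mathfrak z$ on~$W^\circ$,
with the sign fixed in Section~\ref{Bpf_subs}.
Let $\xi_q\in\CH^p(Y_q,e)$ be its restriction to the fiber $\varsigma=q_0^{1/2}$.
\end{dfn}

\subsection{Some preliminaries}

For $k>b$, let
$$\Lambda_k=\big\{y\in\C^{a_k}:~y\cdot y=1,~~\mathrm{Re}\,y_i>0,~~\mathrm{Re}\,y_i^2=1/a_k~~\forall\,i\big\}.$$
For $k\le b$, let $\Lambda_k$ be the union of the multiples of this set by~$\sqrt h$, over all $h$ with $|1-h|=1/2$.
In both cases, $\Lambda_k$ is an orientable submanifold of $\C^{a_k}$ and a closed subset of~$R_k$.
Let $\Sigma=\kappa(\Phi(\prod\Lambda_k))\subset W^\circ$.
This is a semialgebraic submanifold of real dimension $m+1$, given by
\begin{equation}\label{Sigma_e}
w=w(v),\quad |v_j|=\frac12,\qquad x_{ki}=h_k(w)\,\hat x_{ki},\quad\mathrm{Re}\,\hat x_{ki}=\frac1{a_k},\quad
\sum_i\hat x_{ki}=1,
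\end{equation}
and by $\varsigma=\prod_kh_k^{a_k/2}\prod_{k,i}\hat x_{ki}^{1/2}$ with principal branches.
The function $\varsigma$ is proper on~$\Sigma$, so $\Sigma$ is closed in~$W$.
Furthermore, $|\varsigma|$ is bounded below on~$\Sigma$ by a positive constant independent of~$q'$.

\begin{lmm}\label{class_lmm}
The class of $\xi$ in $H^{m+1}(W;\C)$ is $\pm(2\pi\I)^p\,\PD(\Sigma-\iota\Sigma)$.
\end{lmm}

\begin{proof}
Let $Z_k^+=\{g_k\in\R^+\}\subset Z_k$ if $b<k\le b+e$ and $Z_k^+=Z_k$ otherwise.
The class of a unit~$g$ is $[\nd\log g]=\pm2\pi\I\,\PD(g^{-1}(\R^+))$.
Thus, the class of~$\mathfrak z$ is $\pm(2\pi\I)^p$ times the dual of $\Phi(\prod Z_k^+)\cap\cQ^\circ$.
By Corollary~\ref{extend_crl} and the properness of~$\Phi$, it is enough to show that $[Z_k^+]=\pm[\Lambda_k]$
in the Borel-Moore homology of~$R_k$.

Let $a=a_k$. If $a=1$, both cycles are the point $y=1$. So assume that $a\ge2$.
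If $k>b$, $R_k$ retracts onto the real unit sphere~$S^{a-1}$.
A Borel-Moore class of degree $a-1$ is thus determined by its intersection number with this sphere.
The cycle $Z_k^+$ meets the sphere only at a coordinate vector, and $\Lambda_k$ meets it only at $(1,\ldots,1)/\sqrt a$.
Both intersections are transverse.

If $k\le b$, $\C^a-R_k$ is the product of the quadric $\{y\cdot y=1\}$ with a disk and again retracts onto~$S^{a-1}$.
By Alexander duality, a Borel-Moore class of degree~$a$ on~$R_k$ is determined by its intersection
number with the real unit ball.
The isotropic subspace $Z_k$ meets this ball only at~0, and $\Lambda_k$ meets it only at $(1,\ldots,1)/\sqrt{2a}$.
Both intersections are again transverse.
\end{proof}

The next lemma is a form of the familiar description of normal functions through the relative cohomology
of the total space; see \cite[Section~5]{Ke}.

\begin{lmm}\label{AJ_lmm}
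Let $\overline W$ be a smooth projective variety of dimension $m+1=2p-e$, with $p\ge1$.
Let $W$ be the complement of a normal crossings divisor~$B$, and let $Y\subset W$ be a smooth compact hypersurface.
Suppose the class of $\xi\in\CH^p(W,e)$ is $(2\pi\I)^p\PD(\Xi)$, where $\Xi$ is a semialgebraic Borel-Moore cycle
disjoint from~$Y$.
If $\eta$ is an $(m+1)$-form on~$\overline W$ which is holomorphic except for a simple pole along~$Y$,
then $\xi|_Y$ is homologically trivial and
$$\int_Y\AJ(\xi|_Y)\wedge\Res\nolimits_Y\eta\cong\pm(2\pi\I)^{p-1}\int_\Xi\eta\,.$$
\end{lmm}

\begin{proof}
The first claim holds because $\Xi\cap Y=\emptyset$.
Represent the Deligne-Beilinson class of~$\xi$ by a triple $(A,\theta,K)$.
Here $A$ is a cocycle with values in $(2\pi\I)^p\Q$, $\theta$ is a closed logarithmic form in~$F^p$, and $A-\theta=\nd K$.
We can choose $A$ to vanish on~$Y$ and to represent $(2\pi\I)^p\PD(\Xi)$ in $H^{m+1}(W,Y)$.
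By the strictness of the Hodge filtration, $\theta|_Y=\nd\theta'$ for some $\theta'\in F^p$.
The cocycle $\nu=K|_Y+\theta'$ represents $\pm\AJ(\xi|_Y)$, and
$$[A]-[\theta,\theta']=\pm\delta[\nu]\in H^{m+1}(W,Y;\C),\qquad[\theta,\theta']\in F^pH^{m+1}(W,Y;\C),$$
where $\delta$ is the connecting homomorphism.

The form $\eta$ defines a class in $F^{m+1}H^{m+1}(\overline W-Y,B)$.
The duality pairing
$$H^{m+1}(\overline W-B,Y)\otimes H^{m+1}(\overline W-Y,B)\longrightarrow\Q(-m-1)$$
is a morphism of mixed Hodge structures. Since $p\ge1$, $\eta$ thus pairs to zero with $[\theta,\theta']$.
Up to sign, its pairings with $[A]$ and $\delta[\nu]$ are $(2\pi\I)^p\int_\Xi\eta$ and
$2\pi\I\int_Y\nu\wedge\Res_Y\eta$, respectively.
\end{proof}

We will also use Cauchy's beta integral: for $\chi>0$,
\begin{equation}\label{Cauchy_e}
\int_{\mathrm{Re}\,\hat x_i=1/a,\;\sum\hat x_i=1}\frac{\nd\hat x_1\cdots\nd\hat x_{a-1}}{(\hat x_1\cdots\hat x_a)^{1+\chi}}
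=(2\pi\I)^{a-1}\frac{\Gamma(1+a\chi)}{\Gamma(1+\chi)^a}\,.
\end{equation}
It converges absolutely.
To verify it, note that $(1/a+\I\vartheta)^{-1-\chi}$ is the Fourier transform of the function
$\varphi(y)=y^\chi\mathrm e^{-y/a}/\Gamma(1+\chi)$ on~$\R^+$.
The left-hand side of~\eqref{Cauchy_e} is thus $(2\pi\I)^{a-1}\int_0^\infty\varphi^a\,\nd y$.

\subsection{Proof of Theorem~\ref{B_thm}}
\label{Bpf_subs}

Let $s=q_0^{1/2}$, with $|s|<\inf_\Sigma|\varsigma|$ and $Y_q$ smooth.
Choose a smooth projective compactification $\overline W$ of~$W$, with normal crossings boundary,
that maps to~$\overline U$ and on which $\varsigma$ is a morphism to~$\PP^1$.
Its boundary is $\varsigma^{-1}(\{0,\infty\})$. Set
$$Y=\varsigma^{-1}(\{s,-s\}),\qquad\eta=\frac{s\,\varsigma}{\varsigma^2-s^2}\,\omega\,.$$
By Lemma~\ref{bdry_lmm}, $\omega$ is holomorphic on~$W$ and has logarithmic poles along the boundary.
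The factor in front of~$\omega$ vanishes along the boundary, so $\eta$ has poles only along~$Y$.
Its residue along the fiber $\varsigma=s$ is $(2\pi\I)^m\Omega_q$.
Since $\xi$ and $\eta$ are both anti-invariant, the two fibers in~$Y$ contribute equally in Lemma~\ref{AJ_lmm},
as do $\Sigma$ and~$-\iota\Sigma$.
By Lemmas~\ref{class_lmm} and~\ref{AJ_lmm}, $\xi_q$ is thus homologically trivial and
\begin{equation}\label{AJint_e}
\int_{Y_q}\AJ(\xi_q)\wedge\Omega_q\cong\pm(2\pi\I)^{p-m-1}\int_\Sigma\eta
=\pm(2\pi\I)^{p-m-1}\sum_{\gamma\ge1~\mathrm{odd}}s^\gamma\int_\Sigma\varsigma^{-\gamma}\omega\,.
\end{equation}
The expansion is justified by the absolute convergence of the integral with $\gamma=1$.

In the coordinates~\eqref{Sigma_e},
$$\omega=\pm\bigwedge_j\nd\log w_j\wedge\bigwedge_k\frac1{h_k(w)}\,
\frac{\nd\hat x_{k1}\cdots\nd\hat x_{k,a_k-1}}{\hat x_{k1}\cdots\hat x_{ka_k}}\,.$$
The torus swept out by $w(v)$ can be deformed to $\{|w_j|=1/2\}$ within the region where all $|1-h_k|<1$.
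By~\eqref{Cauchy_e} with $\chi=\gamma/2$,
$$\int_\Sigma\varsigma^{-\gamma}\omega=\pm\frac{(2\pi\I)^{n-l}}{\Gamma(1+\gamma/2)^n}
\oint_{|w_j|=1/2}\prod_k\frac{\Gamma(1+a_k\gamma/2)}{h_k(w)^{1+a_k\gamma/2}}\,\bigwedge_j\nd\log w_j\,.$$
We expand each factor of the integrand by
$$\frac{\Gamma(1+\chi)}{(1-z_1-\ldots-z_c)^{1+\chi}}=\sum_{\nu\in(\Z^{\ge0})^c}\Gamma(1+\chi+|\nu|)\,\frac{z^\nu}{\nu!}\,.$$
A term of the product is constant in~$w$ exactly when, for each $\rho\ge1$, the $n_\rho$ monomials
$w_\rho^*$ and $w_j$ with $\rho(j)=\rho$ have the same exponent~$d_\rho$.
Of these monomials, $a_{k\rho}$ occur in~$h_k$.
With $\beta=(\gamma,2d_1,\ldots,2d_r)$, we conclude that
$$\int_\Sigma\eta=\pm(2\pi\I)^{m+1}\sum_{\beta\in\cB}
\frac{\prod_k\Gamma(1+L_k(\beta)/2)}{\prod_\rho\Gamma(1+\beta_\rho/2)^{n_\rho}}\,q^{\beta/2}.$$
The number $\Gamma(1+N/2)$ equals $2^{-N/2}N!!$ if $N$ is even and $\sqrt{\pi/2}\,2^{-N/2}N!!$ if $N$ is odd.
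There are $n-2p$ odd numbers~$N$ in the numerator and $n$ in the denominator.
The coefficient of~$q^{\beta/2}$ in the last sum is thus $(2/\pi)^p\tau_\beta$, and
the right-hand side of~\eqref{AJint_e} is $\pm(4\I)^p\tau(q)$.
The sign depends only on orientation conventions.
We choose the sign in Definition~\ref{xi_dfn} to make it~$+$. This proves Theorem~\ref{B_thm}.

\subsection{Proof of Theorem~\ref{main_thm}}
\label{mainpf_subs}

The point $w^\circ$ and the roots $\sqrt{h_k(w^\circ)}$ with $k>b$ are algebraic functions of~$q'$.
They are regular on an \'etale cover of a Zariski open subset of~$(\C^*)^r$.
The product decompositions in Lemma~\ref{bdry_lmm} and the proof of Corollary~\ref{extend_crl}
are valid with $q'$ varying in this cover.
By the uniqueness in Definition~\ref{xi_dfn}, the classes~$\xi_q$ are thus the restrictions of
one class on an algebraic family.
So $\AJ(\xi_q)$ is a normal function: it has local holomorphic lifts~$\nu$ to $H^m(Y_q;\C)$,
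and $\nabla\nu\in F^{p-1}$; see \cite[Sections~2,~5]{Ke}.

There are only countably many rational cycles.
By Theorem~\ref{B_thm} and Baire's theorem, we can thus choose the lift so that
$\int\nu\wedge\Omega_q=(4\I)^p\tau(q)$ on a small ball.
The derivatives of $\Omega_q$ of order at most $p-2$ lie in $F^{m-p+2}$ and so pair to zero with~$\nabla\nu$.
Since $\cP_\mu$ has order at most $p-1$,
$$\int_{Y_q}\nu\wedge\cP_\mu\Omega_q=\cP_\mu\int_{Y_q}\nu\wedge\Omega_q=(4\I)^p\,\cP_\mu\tau(q).$$
Theorem~\ref{main_thm} now follows from Theorem~\ref{A_thm}.

\section{Some Applications of Theorem~\ref{B_thm}}
\label{app_sec}

\begin{crl}\label{indec_crl}
Let $q$ be small and lie outside a countable union of proper analytic subsets.
If $e=0$, no nonzero multiple of $\xi_q$ is algebraically equivalent to zero.
If $e>0$, $\xi_q$ is not in the image of $\C^*\otimes\CH^{p-1}(Y_q,e-1)$.
\end{crl}

\begin{proof}
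The Abel-Jacobi invariant of a class of either kind has a representative in $F^{p-1}H^m$.
Since $p\ge2$, this representative pairs to zero with~$\Omega_q$.
By Theorem~\ref{B_thm}, it is thus enough to show that $\tau$ does not agree with a period of~$\Omega_q$ on any open set.

By~\cite{BvS}, the periods over cycles in $Y_q^\circ$ are annihilated by
$$\mathcal L=D_0^n-q_0\prod_k\prod_{s=1}^{a_k}\big(L_k(D)+s\big).$$
Thus, $\mathcal L\Omega_q$ lies in the kernel of $H^m(Y_q)\to H^m(Y_q^\circ)$.
Over a Zariski open set, this kernel is a subvariation of Hodge structure with no $(m,0)$-part.
By semisimplicity, it has a complementary subvariation, which contains $\Omega_q$ and so $\mathcal L\Omega_q$.
Thus, $\mathcal L\Omega_q=0$.
On the other hand, the coefficient of $q_0^{1/2}$ in $\mathcal L\tau$ at $q'=0$ is $2^{-n}\prod_ka_k!!\neq0$.
\end{proof}

\begin{prp}\label{unique_prp}
If $r=0$, then $\CH^j(W,i)^-$ is isomorphic to $\CH^{j-p}(\mathrm{Spec}\,\C,i-e)$ for all $i$ and~$j$.
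In particular, $\CH^*(W,i)^-=0$ for $i<e$, and $\CH^*(W,e)^-=\Q\,\xi$.
\end{prp}

\begin{proof}
In this case, $\cQ=R_1\times\ldots\times R_l$.
The group $\{\pm1\}^n$ acts on~$\cQ$ by sign changes. Let $\varepsilon$ be the product character.
By Corollary~\ref{extend_crl}, $\CH^j(W,i)^-$ is the $\varepsilon$-isotypic part of $\CH^j(\cQ^\circ,i)$.
Every coordinate stratum of $\cQ-\cQ^\circ$ is fixed pointwise by a reflection,
so this is also the $\varepsilon$-isotypic part of $\CH^j(\cQ,i)$.

The reduced motive of the affine quadric $R_k$ is $\Q(\lfloor a_k/2\rfloor)[a_k-1]$; see~\cite{ADF}.
A reflection acts on it by~$-1$, as it does on the reduced homology of~$S^{a_k-1}$.
The $\varepsilon$-isotypic part of the motive of~$\cQ$ is thus $\Q(p)[m+1]$, which gives the first claim.
Finally, $\xi\neq0$ by Corollary~\ref{indec_crl}.
\end{proof}

Thus, if one of the degrees of a projective Calabi-Yau complete intersection is even,
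its mirror family over $q_0^{1/2}\in\C^*$ carries no nonzero anti-invariant algebraic cycle class.
This matches the vanishing of the disk invariants in~\cite{PZ}.
The first anti-invariant class appears in~$K_e$, and $e$ is also the number of parameters
in the families whose real curves it counts.

\end{document}
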